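\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fail}{\mathtt{Fail}}
\newcommand{\Ind}{\mathtt{Ind}}
\newcommand{\UCB}{\mathtt{UCB}}
\newcommand{\LCB}{\mathtt{LCB}}
\newcommand{\pfail}{p_{\mathtt{fail}}}
\newcommand{\Regret}{\mathrm{Regret}}

\title{Bandit Social Learning: A Short Proof of Learning Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider myopic agents who face a two-armed bandit one after another, each
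valuing the arms anywhere within their confidence intervals. The main theorem of
Banihashem, Hajiaghayi, Shin and Slivkins bounds from below the probability that
no agent ever chooses the better arm. We prove this theorem in under a page, from
a symmetry argument and two applications of the Cauchy--Schwarz inequality. The
proof uses no tail bound and no martingale theorem.

The resulting guarantee is also stronger. It drops a factor that decays with the
amount of initial data, and it is tight up to constants in front and in the
exponent.
\end{abstract}

\section{Introduction}

A product with poor early reviews may never get another customer, and then the
reviews are never corrected. Each customer picks what looks best at the moment,
and none has a reason to experiment for those who come later. The basic question
is \textbf{how likely such customers are to ignore the better product forever}.
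\citet{BHSS} answer it for a broad class of behaviors that includes the greedy
bandit algorithm. Our goal is an elementary proof of their answer.

\xhdr{The model: Bandit Social Learning.}
There are two arms with Bernoulli rewards, whose means differ by $\Delta>0$ and
lie in $(c,1-c)$ for a constant $c$. Agents act in sequence. They see $N_0$ initial
samples of each arm and all earlier outcomes. An \emph{$\eta$-confident} agent
may value an arm with $n$ samples at any number within $\sqrt{\eta/n}$ of its
average reward, and picks the arm it values more. The case $\eta=0$ is the greedy
algorithm.

\xhdr{Our results.}
The main theorem of \citet[Section 4]{BHSS} states that if
$N_0\ge 64\eta/c^2+1/c$, then the better arm is never chosen with probability at
least
\begin{equation}\label{eq:old}
  \Omega_c\Bigl(\sqrt{(1+\eta)/N_0}\Bigr)\cdot e^{-O_c(\eta+N_0\Delta^2)}.
\end{equation}
We prove the lower bound $\Omega_c(1)\cdot e^{-O_c(\eta+N_0\Delta^2)}$, with
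explicit constants and assuming only $N_0\ge 16\eta/c^2$
(Theorem~\ref{thm:main}). This implies \eqref{eq:old}
(Corollary~\ref{cor:old}). For the greedy algorithm with
$\Delta\le 1/\sqrt{N_0}$, the guarantee improves from $\Omega_c(1/\sqrt{N_0})$ to
$\Omega_c(1)$. Theorem~\ref{thm:UB} gives a matching upper bound.

\xhdr{Technical novelty.}
The original proof places two thresholds between the arms and handles each arm
with its own lemma. The lemma for the good arm combines a sharp lower bound on
binomial tails \citep{ZZ} with a reverse Pinsker inequality \citep{GSS}. The
lemma for the bad arm applies Ville's inequality to an exponential martingale,
whose base is defined implicitly and estimated by a calculus argument.

We need neither lemma, and no thresholds. We track the \emph{difference} of the
two averages, and we first study it in an instance where the good arm has been
made worse. There the failure is likely, and a mean and a variance suffice to
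show it. Returning to the true instance is cheap, because a failing run sees only
$N_0$ samples of the good arm. Both steps are classical techniques, credited in
Section~\ref{sec:related}; our contribution is to reduce the theorem to them.

\xhdr{Map of the paper.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:fail} states and
proves the main result, with the whole argument in Section~\ref{sec:proof}.
Section~\ref{sec:UB} shows tightness and is not needed for the main result.

\section{Related Work}\label{sec:related}

\noindent{\bf Social learning.}
The model, the theorem, and the idea of freezing the good arm at its initial
samples while the bad arm's average stays above it are due to \citet{BHSS}. They
trace the greedy case to \citet[Ch.~11]{Slivkins} and to a proof plan of Mark
Sellke. We know of no other proof of \eqref{eq:old}. \citet{BCS} study a variant
with exploration episodes.

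\xhdr{The greedy algorithm.}
\citet{Bayati} and \citet{ZLW} use Lundberg exponents to estimate the probability
that an arm's average never falls below a threshold, for many-armed and
regularized greedy algorithms respectively. \citet{SXZ} characterize when the
greedy algorithm fails under a known reward structure. \citet{HR} analyze it with
initial samples in their study of algorithmic monoculture.

\xhdr{Probability tools.}
Running averages form a martingale in reversed time \citep{Doob}; see
\citet{RM} for time-uniform Chebyshev inequalities based on this fact.
Claim~\ref{cl:sym} is an instance of the one-sided Kolmogorov inequality of
\citet{Marshall} for this martingale, and we prove it directly. The proof is a
time-reversed analogue of Sellke's optional-stopping argument for Bayesian agents
\citep[Section 7]{BHSS}. Changing the mean of a rarely sampled arm is the method
of \citet{LR}. Claim~\ref{cl:change} is its standard second-moment form.

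\section{The model and preliminaries}\label{sec:model}

We follow \citet{BHSS}. There are $T$ agents and two arms. Each sample of arm
$a\in\{1,2\}$ is an independent Bernoulli reward with unknown mean $\mu_a$. The
history starts with $N_0\ge1$ samples of each arm. In round $t=1,\dots,T$, agent
$t$ sees the history and chooses an arm $a_t$, and one sample of this arm is added
to the history.

Let $n_{a,t}$ and $\hat\mu_{a,t}$ be the number and the average of the samples of
arm $a$ seen by agent $t$, including the initial ones. For $\eta\ge0$, put
\[
  \LCB_{a,t}=\max\Bigl\{0,\ \hat\mu_{a,t}-\sqrt{\eta/n_{a,t}}\Bigr\},\qquad
  \UCB_{a,t}=\min\Bigl\{1,\ \hat\mu_{a,t}+\sqrt{\eta/n_{a,t}}\Bigr\}.
\]
Agent $t$ is \emph{$\eta$-confident} if it assigns each arm an index
$\Ind_{a,t}\in[\LCB_{a,t},\UCB_{a,t}]$ and chooses an arm of largest index. The
indices may be randomized and may depend on the agent and on the entire history.
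Our results hold for any tie-breaking rule.

\subsection{Preliminaries}

\noindent{\bf Reward-tape.}
We draw all rewards in advance. Let $X_1,\dots,X_M$ and $Y_1,\dots,Y_M$, where
$M=N_0+T$, be independent Bernoulli variables with means $\mu_1$ and $\mu_2$
respectively. The $i$-th sample of arm~1 is $X_i$ and that of arm~2 is $Y_i$.
Write $\bar X_n$ and $\bar Y_n$ for the averages of the first $n$ entries.

\xhdr{Good/bad arm.}
Label the arms so that $\Delta:=\mu_1-\mu_2>0$. Arm~1 is \emph{good} and arm~2
is \emph{bad}. The regret is
$\Regret(T)=\mu_1T-\E\sum_t\mu_{a_t}$, which is $\Delta$ times the expected
number of agents who choose the bad arm.

\xhdr{The big-O notation.}
$O_c(\cdot)$ and $\Omega_c(\cdot)$ hide positive constants that depend only on
$c$.

\section{Learning failures}\label{sec:fail}

\begin{definition}
A \emph{$0$-sampling failure} occurs if no agent chooses the good arm.
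\end{definition}

The result needs two assumptions:
\begin{align}
  &\mu_1,\mu_2\in(c,1-c)\quad\text{for some } c\in(0,\tfrac12),\label{eq:A1}\\
  &N_0\ge 16\,\eta/c^2.\label{eq:A2}
\end{align}

\begin{theorem}[$\eta$-confident agents]\label{thm:main}
Let $\eta\ge0$ and assume \eqref{eq:A1} and \eqref{eq:A2}. For any $T$ and any
$\eta$-confident agents, a $0$-sampling failure has probability at least
\[
  \pfail=\frac{c^4}{16}\,
  \exp\left(-\frac{\bigl(\Delta\sqrt{N_0}+2\sqrt\eta+c/2\bigr)^2}
                  {\mu_1(1-\mu_1)}\right).
\]
Hence $\Regret(T)\ge\Delta\cdot\pfail\cdot T$.
\end{theorem}

The original theorem and the greedy case follow by inspection.

\begin{corollary}\label{cor:old}
In Theorem~\ref{thm:main},
$\pfail\ge\frac{c^4}{40}\,e^{-24(\eta+N_0\Delta^2)/c}$.
In particular, \eqref{eq:old} holds under \eqref{eq:A1} whenever
$N_0\ge64\eta/c^2+1/c$.
\end{corollary}

\begin{proof}
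The squared term is at most $3(N_0\Delta^2+4\eta+c^2/4)$, and
$\mu_1(1-\mu_1)\ge c/2$. So the fraction in the exponent is at most
$24(\eta+N_0\Delta^2)/c+3/4$, and $16e^{3/4}<40$. The condition
$N_0\ge64\eta/c^2+1/c$ implies \eqref{eq:A2}, and also
$(1+\eta)/N_0\le c+c^2/64<1$.
\end{proof}

\begin{corollary}
Assume \eqref{eq:A1} and $\Delta\le1/\sqrt{N_0}$. Then the greedy algorithm never
chooses the good arm with probability $\Omega_c(1)$, and its regret is
$\Omega_c(\Delta T)$.
\end{corollary}

\begin{discussion}
The factor $\sqrt{(1+\eta)/N_0}$ in \eqref{eq:old} arises because the original
proof keeps $\bar Y_n$ above a threshold for all $n\ge1$. Agents only ever see
averages with $n\ge N_0$, and our proof constrains only those.
\end{discussion}

\subsection{Proof overview}

Let $Z_n$ be the scaled lead of the bad arm after $n$ samples over the good arm's
initial average, net of the confidence terms. If $Z_n$ stays positive, the agents
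fail (Claim~\ref{cl:stuck}). We lower the mean of the good arm until the initial
lead has a constant positive expectation. By symmetry, the runs in which the lead
is lost at some time contribute nothing positive to this expectation, so the
other runs have constant probability (Claim~\ref{cl:sym}). Finally, we restore
the true mean (Claim~\ref{cl:change}).

\subsection{Proof of Theorem~\ref{thm:main}: $\eta$-confident agents}
\label{sec:proof}

Write $N=N_0$, and define
\[
  Z_n=\sqrt N\,(\bar Y_n-\bar X_N)-2\sqrt\eta,\qquad
  \Fail=\{Z_n>0\ \text{ for all } n=N,\dots,M\}.
\]

\begin{claim}\label{cl:stuck}
On the event $\Fail$, every agent chooses the bad arm.
\end{claim}

\begin{proof}
Use induction on $t$. If all agents before $t$ chose arm~2, then arm~1 has $N$
samples and arm~2 has $n=N+t-1$. Hence
\[
  \Ind_{2,t}-\Ind_{1,t}
  \ \ge\ \bigl(\bar Y_n-\sqrt{\eta/n}\bigr)-\bigl(\bar X_N+\sqrt{\eta/N}\bigr)
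  \ \ge\ Z_n/\sqrt N\ >\ 0.\qedhere
\]
\end{proof}

Let $P$ be the true distribution of the tape. Let $Q$ be the same product
distribution, except that $X_1,\dots,X_N$ have mean
\[
  \nu:=\mu_2-\bigl(2\sqrt\eta+c/2\bigr)/\sqrt N.
\]
By \eqref{eq:A2} and $N\ge 1$, the subtracted term is at most $c$, so $0<\nu<1$
by \eqref{eq:A1}.

\begin{claim}\label{cl:sym}
$Q[\Fail]\ge c^2/4$.
\end{claim}

\begin{proof}
Under $Q$, the variable $Z_N$ has mean $c/2$ and variance
$\mu_2(1-\mu_2)+\nu(1-\nu)\le1/2$. So $\E_Q[Z_N^2]\le1$.

For $k=N,\dots,M$, let $A_k$ be the event that $k$ is the \emph{last} index in
this range with $Z_k\le0$. These events partition the complement of $\Fail$.
Permuting $Y_1,\dots,Y_k$ preserves $Q$. It also preserves $Z_k,\dots,Z_M$, and
hence $A_k$. Therefore $\E_Q[Y_i\one_{A_k}]$ is the same for all $i\le k$.
Averaging over $i\le N$ and over $i\le k$ gives
$\E_Q[\bar Y_N\one_{A_k}]=\E_Q[\bar Y_k\one_{A_k}]$, and so
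\[
  \E_Q[Z_N\one_{A_k}]=\E_Q[Z_k\one_{A_k}]\le0.
\]
Sum over $k$ and apply Cauchy--Schwarz:
\[
  c/2=\E_Q[Z_N]\le\E_Q[Z_N\one_{\Fail}]
  \le\sqrt{\E_Q[Z_N^2]\cdot Q[\Fail]}\le\sqrt{Q[\Fail]}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:change}
$\displaystyle Q[\Fail]^2\le P[\Fail]\cdot
\exp\left(\frac{N(\mu_1-\nu)^2}{\mu_1(1-\mu_1)}\right)$.
\end{claim}

\begin{proof}
The likelihood ratio of $Q$ to $P$ is
$L=\prod_{i\le N}\bigl(\frac{\nu}{\mu_1}\bigr)^{X_i}
   \bigl(\frac{1-\nu}{1-\mu_1}\bigr)^{1-X_i}$.
By Cauchy--Schwarz,
$Q[\Fail]^2=(\E_P[L\one_{\Fail}])^2\le P[\Fail]\cdot\E_P[L^2]$. By independence,
\[
  \E_P[L^2]=\left(\frac{\nu^2}{\mu_1}+\frac{(1-\nu)^2}{1-\mu_1}\right)^{N}
  =\left(1+\frac{(\mu_1-\nu)^2}{\mu_1(1-\mu_1)}\right)^{N}.
\]
Now use $1+x\le e^x$.
\end{proof}

Since $\sqrt N(\mu_1-\nu)=\Delta\sqrt N+2\sqrt\eta+c/2$, Claims~\ref{cl:sym}
and~\ref{cl:change} give $P[\Fail]\ge\pfail$. By Claim~\ref{cl:stuck}, all $T$
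agents choose the bad arm on this event. This proves both assertions of
Theorem~\ref{thm:main}.\qed

\section{A matching upper bound}\label{sec:UB}

\citet{BHSS} show that exponential decay in $\eta$ is unavoidable, through a
regret bound for optimistic agents. We record that the joint dependence on
$\eta$, $N_0$ and $\Delta$ in Corollary~\ref{cor:old} is also best possible for
the class of $\eta$-confident agents.

\begin{theorem}\label{thm:UB}
Suppose every agent sets $\Ind_{1,t}=\UCB_{1,t}$ and $\Ind_{2,t}=\LCB_{2,t}$.
Then for any $T\ge1$, a $0$-sampling failure has probability at most
\[
  e^{-(\Delta\sqrt{N_0}+2\sqrt\eta)^2}\le e^{-(4\eta+N_0\Delta^2)}.
\]
\end{theorem}

\begin{proof}
Write $N=N_0$. A failure requires $\UCB_{1,1}\le\LCB_{2,1}$. If $\eta>0$, this
forces $0<\UCB_{1,1}\le\LCB_{2,1}<1$, so neither bound is truncated. If $\eta=0$,
truncation has no effect. In both cases $\bar Y_N-\bar X_N\ge2\sqrt{\eta/N}$.
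That is, $\sum_{i\le N}(Y_i-X_i)$ exceeds its mean by at least
$x=N\Delta+2\sqrt{\eta N}$.

By the inequality of \citet{Hoeffding}, a sum of $m$ independent variables, each
confined to an interval of length $1$, exceeds its mean by at least $x$ with
probability at most $e^{-2x^2/m}$. Take $m=2N$.
\end{proof}

\section{Conclusions and open questions}

The failure of $\eta$-confident agents follows from the symmetry of the bad arm's
samples and a change of measure on the good arm's initial samples. Under
\eqref{eq:A1} and \eqref{eq:A2}, the smallest failure probability over all such
agents is $e^{-\Theta_c(1+\eta+N_0\Delta^2)}$, up to a factor depending only on
$c$. We have not optimized the constants in the exponent. It would be interesting
to find the sharp ones, and to see whether an equally short argument covers the
case of few initial samples, which \citet{BHSS} treat in a separate theorem under
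additional assumptions on the agents.

\end{document}
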